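\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\UU}{\mathbb U}
\newcommand{\DD}{\mathbb D}
\newcommand{\ee}{\mathbf e}
\DeclareMathOperator{\ML}{MLdeg}
\DeclareMathOperator{\Eu}{Eu}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\crit}{cr}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\Tan}{Tan}
\DeclareMathOperator{\Sec}{Sec}

\title[ML degrees of multinomial mixtures]{Maximum likelihood degrees of mixtures of multinomial distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

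\begin{document}

\begin{abstract}
We give a formula for the maximum likelihood degree of every mixture of two multinomial distributions, and evaluate it for symmetric matrices of rank two and for binomial distributions. For any number of components and outcomes we find the exact order of growth of this degree in the number of trials.
\end{abstract}

\maketitle

\section{Introduction}
The maximum likelihood (ML) degree of a statistical model is the number of complex solutions of its likelihood equations for general data. For mixtures of multinomial distributions it has been found case by case, by computer. Two of the resulting sequences are
\begin{itemize}
\item the ML degrees of the mixture of two binomial distributions with $d=4,5,6,\ldots$ trials \cite{HKS, ST},
\begin{equation}\label{seq1}
12,\ 39,\ 82,\ 158,\ 268,\ \ldots,
\end{equation}
\item the ML degrees of symmetric $n\times n$ matrices of rank at most two, for $n=3,4,5,6$ \cite{HRS},
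\begin{equation}\label{seq2}
6,\ 37,\ 270,\ 2341.
\end{equation}
\end{itemize}
Both belong to one three-parameter family, which we now describe.

\subsection{Statistical interpretation}
One of $k$ biased dice, each with $n$ faces, is picked at random and rolled $d$ times. We only see the vector $\alpha$ that records how often each face came up. Its probability is
\[
p_\alpha=\binom{d}{\alpha}\sum_{j=1}^k\lambda_j\,\theta_j^\alpha,
\]
where $\lambda_j$ is the probability of picking the $j$th die, and $\theta_j$ is the distribution of that die. If $\alpha$ was observed $u_\alpha$ times, then one estimates $p$ by maximizing $\prod p_\alpha^{u_\alpha}$. The ML degree \cite{CHKS, HKS, HS} measures the algebraic complexity of this optimization problem.

\subsection{Secant variety interpretation}
The form $\sum p_\alpha x^\alpha$ is a sum of $k$ powers of linear forms. Thus the Zariski closure of the model is the $k$th secant variety $X^k_{n,d}$ of the $d$th Veronese embedding of $\PP^{n-1}$. The sequences \eqref{seq1} and \eqref{seq2} list $\ML(X^2_{2,d})$ and $\ML(X^2_{n,2})$.

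The problem of finding the ML degrees of secant varieties goes back to \cite{HKS}, see also \cite{HRS, HS}. For rectangular matrices of rank two it was solved by Rodriguez and Wang \cite{RW}, using local Euler obstructions. For the varieties $X^k_{n,d}$ with $k\geq 2$ there is the duality theorem of Draisma and Rodriguez \cite{DR} in the case $d=2$, and there are the numerical results of \cite{HKS,HRS,ST}. We know of no earlier formula for \eqref{seq1} or \eqref{seq2}, and of no determination of the rate of growth in $d$.

\subsection{The results}
Our first result holds for any number of components and outcomes.

\begin{theorem}\label{thm:growth}
For all $k,n\geq 2$ there are constants $0<c<C$ such that for all large $d$ we have
\[
c\, d^{\,n^2(k-1)+\min(k,n)-k}\ \leq\ \ML(X^k_{n,d})\ \leq\ C\,d^{\,n^2(k-1)+\min(k,n)-k}.
\]
\end{theorem}

For example, the ML degree of the mixture of $k$ binomial distributions has order $d^{3k-2}$. For two components we find the exact value for all $n$ and $d$ (Theorem \ref{thm:two}). In the two cases above it reads as follows. Let $\varphi$ be Euler's totient function, and let $F_n=1,3,13,75,541,\ldots$ be the number of ordered set partitions of an $n$-element set.

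\begin{theorem}\label{thm:closed}
For $d\geq 3$ and $n\geq 2$ we have
\[
\ML(X^2_{2,d})=\frac d2\sum_{m=1}^d\varphi(m)(d+1-m)-\frac{9d}{2}+4,
\qquad
\ML(X^2_{n,2})=\frac{F_n-1}{2}.
\]
\end{theorem}

\subsection{Plan of the paper}
In Section \ref{sec:var} we parametrize the varieties $X^k_{n,d}$. In Section \ref{sec:ML} we recall two ways to get hold of an ML degree: by deforming critical points, and by integrating the local Euler obstruction. The second one is used in Section \ref{sec:two} for two components. The first one is used in Section \ref{sec:growth} to prove Theorem \ref{thm:growth}. There the main task is to produce many distinct points at which coordinate hyperplanes meet transversally, and the key input is the theorem of Evertse, Schlickewei and Schmidt on unit equations. Section \ref{sec:future} lists what remains open.

\bigskip

\noindent{\bf Notation.} We work over $\C$, and $\chi$ is the topological Euler characteristic. Let $\Delta=\Delta_{n,d}=\{\alpha\in\Z_{\geq0}^n:\sum\alpha_i=d\}$. For a vector $\alpha$ of length $n$, the vector of its first $n-1$ entries is $\alpha'$. We write $\ell_a=\sum a_ix_i$ for $a\in\C^n$, $\ee(t)=\exp(2\pi\sqrt{-1}\,t)$, and $S(n,j)$ for the Stirling numbers of the second kind. Throughout, $k,n,d\geq2$.

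\section{The varieties $X^k_{n,d}$}\label{sec:var}

Let $\PP$ be the projective space of forms $\sum_{\alpha\in\Delta}p_\alpha x^\alpha$, put $p_+=\sum p_\alpha$, and let $\UU\subset\PP$ be the open set where $p_+$ and all $p_\alpha$ are non-zero. The functions $p_\alpha/p_+$ embed $\UU$ as a closed subvariety of a torus. The variety $X^k_{n,d}\subset\PP$ is the closure of the set of sums of $k$ $d$th powers of linear forms.

Put $N=n(k-1)$ and $T=(\C^*)^n/\C^*$. We view $r\in(\C^*)^N$ as a matrix with rows $r_1,\ldots,r_{k-1}\in(\C^*)^n$, and we add the row $r_0=(1,\ldots,1)$. Let $\Theta\subset(\C^*)^N\times T$ be the set of pairs $(r,b)$ for which no two of these $k$ rows are proportional. To $(r,b)$ we assign the form
\[
\phi(r,b)=\sum_{j=0}^{k-1}\Big(\sum_{i=1}^n r_{ji}b_ix_i\Big)^d.
\]
Its coordinates are
\begin{equation}\label{eq:coord}
p_\alpha=\binom d\alpha b^\alpha f_\alpha(r),\qquad p_+=\sum_{j=0}^{k-1}y_j^d,
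\end{equation}
where
\[
f_\alpha(r)=1+r_1^\alpha+\dots+r_{k-1}^\alpha,\qquad y_j=\sum_i r_{ji}b_i.
\]
Let $J=\{\alpha\in\Delta:\alpha_n\geq d-2k+1\}$.

\begin{lemma}\label{lem:param}
Let $d\geq 2k-1$. The map $\phi:\Theta\to X^k_{n,d}$ is dominant of degree $k!\,d^{k-1}$, and the map $[p_\alpha]_{\alpha\in J}$ is an immersion on $\Theta$.
\end{lemma}

\begin{proof}
Put $c_j=(r_{jn}b_n)^d$ and $\xi_j=(r_{ji}b_i/r_{jn}b_n)_{i<n}$. The map $(r,b)\mapsto([c],\xi)$ is an isogeny of tori of degree $d^{k-1}$, the points $\xi_j\in\C^{n-1}$ are distinct on $\Theta$, and $p_\alpha=\binom d\alpha\sum_jc_j\xi_j^{\alpha'}$. For $\alpha\in J$ the exponent $\alpha'$ runs over all monomials of degree at most $2k-1$. Polynomials of this degree take arbitrary values at $2k$ distinct points, so these $p_\alpha$ determine the pairs $(c_j,\xi_j)$ up to order. They also take arbitrary values and first derivatives at $k$ distinct points, so the differential is injective.
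\end{proof}

\section{Maximum likelihood degrees}\label{sec:ML}

\subsection{Counting critical points}
Let $Y$ be a smooth irreducible variety, and let $h=(h_1,\ldots,h_M)$ be nowhere vanishing regular functions whose differentials span every cotangent space. Let $\crit(Y,h)$ be the number of zeros of $\omega_u=\sum u_i\dlog h_i$ for general $u\in\C^M$. For an irreducible $X\subset\PP$ that meets $\UU$ one defines
\[
\ML(X)=\crit\big(X_{\rm reg}\cap\UU,\ (p_\alpha/p_+)_{\alpha\in\Delta}\big).
\]
We will use the following standard properties, cf.\ \cite{HS}.
\begin{enumerate}[(i)]
\item For general $u$ the zeros of $\omega_u$ are non-degenerate, and they avoid any given proper closed subset of $Y$.
\item For every $u$ the form $\omega_u$ has at most $\crit(Y,h)$ non-degenerate zeros.
\item The number $\crit$ does not decrease if we pass to a dense open subset and add further nowhere vanishing functions to $h$.
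\item If $\psi:Y'\to Y$ is a dominant \'etale map of degree $e$, with $Y'$ irreducible, then $\crit(Y',h\circ\psi)=e\cdot\crit(Y,h)$.
\end{enumerate}
Indeed, $\{(y,u):\omega_u(y)=0\}$ is a vector bundle over $Y$, of total dimension $M$. Its projection to $\C^M$ is \'etale exactly at the non-degenerate zeros. This gives (i) and (ii), and those imply (iii) and (iv).

\subsection{Euler obstructions, after Franecki--Kapranov}
Let $\Eu_Z$ be the local Euler obstruction function of a variety $Z$ \cite{Mac}. It equals 1 at smooth points, it depends only on the germ of $Z$, and it is unchanged by taking the product with a smooth variety. At the vertex of the affine cone over a smooth projective variety $Y$ its value is $\chi(Y\setminus H)$, for a general hyperplane $H$ (see e.g.\ \cite{BLS}).

\begin{theorem}[\cite{FK}, see also \cite{Huh, BW, RW}]\label{thm:FK}
Let $Z$ be a closed irreducible subvariety of a torus with coordinates $h$. Then
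\[
\crit(Z_{\rm reg},h)=(-1)^{\dim Z}\sum_{m\in\Z}m\cdot\chi(\{z\in Z:\Eu_Z(z)=m\}).
\]
In particular, this number is $|\chi(Z)|$ if $Z$ is smooth.
\end{theorem}

\section{Formula for two components}\label{sec:two}

In this section $X=X^2_{n,d}$. Following the strategy of \cite{RW}, we find $\Eu_X$ and then the Euler characteristics of the strata of $X\cap\UU$.

Let $V\subset X$ be the Veronese variety. Let $\Tan$ and $\Sec$ be the sets of forms $\ell_a^{d-1}\ell_b$ and $\ell_a^d-\ell_b^d$, respectively, with $a,b$ linearly independent. It is classical that for $d\geq3$ we have $X=V\sqcup\Tan\sqcup\Sec$ and $\dim X=2n-1$. For $d=2$ we have $X=V\sqcup\Tan$ and $\dim X=2n-2$.

\subsection{The Euler obstruction}

\begin{proposition}\label{prop:Eu}
The variety $X$ is smooth outside $V$. Along $V$ the value of $\Eu_X$ is $(1+(-1)^n)/2$ if $d=2$, and it is
\[
\frac{1-(1-d)^n}{d}+(-1)^n+\frac{1+(-1)^n}{2}\qquad\text{if } d\geq3.
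\]
\end{proposition}

\begin{proof}
We use cumulant coordinates, in the manner of \cite{MOZ}. Every point of $X$ can be moved by $GL_n(\C)$ into the affine chart of forms
\[
\sum_{j=0}^d\binom dj m_j\,x_n^{d-j},\qquad m_0=1,
\]
where $m_j$ is a form of degree $j$ in $x_1,\ldots,x_{n-1}$. The substitutions $x_n\mapsto x_n+\ell(x_1,\ldots,x_{n-1})$ preserve $X$ and translate $m_1$ by $\ell$. So in this chart $X\cong\C^{n-1}\times X_0$, where $X_0$ is given by $m_1=0$. The only point of $V$ in $X_0$ is the origin.

A general point of $X_0$ is $\lambda(x_n+s\ell)^d+(1-\lambda)(x_n+t\ell)^d$ with $\lambda s+(1-\lambda)t=0$. Modulo $\tau^{d+1}$ it satisfies
\[
\Big(\sum_j m_j\tau^j\Big)^{-1}=\frac{(1-s\ell\tau)(1-t\ell\tau)}{1-(s+t)\ell\tau}=1+\sum_{j\geq2}st(s+t)^{j-2}\ell^j\tau^j .
\]
Inverting the power series is a triangular polynomial change of the coordinates $m_2,\ldots,m_d$. It identifies $X_0$ with the affine cone over the closure $Y$ of $\{[\ell^2:\ell^3:\dots:\ell^d]\}$.

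For $d=2$ the variety $Y$ is the quadratic Veronese image of $\PP^{n-2}$. For $d\geq3$ it is the blow-up of $\PP^{n-1}$ at a point, embedded by the hypersurfaces of degree $d$ that are singular there. In both cases $Y$ is smooth, which proves the first statement.

The complement of a smooth hypersurface of degree $d$ in $\PP^{n-1}$ has Euler characteristic $(1-(1-d)^n)/d$. In particular the complement of a smooth quadric in $\PP^{n-2}$ has Euler characteristic $(1+(-1)^n)/2$, which settles the case $d=2$. For $d\geq3$ a general hyperplane section of $Y$ is the strict transform of a hypersurface with one node. The node changes the Euler characteristic of the complement by $(-1)^n$, and the exceptional divisor adds the complement of a smooth quadric in $\PP^{n-2}$.
\end{proof}

\subsection{Euler characteristics of the strata}
The set $V\cap\UU$ is the complement of $n+1$ general hyperplanes in $\PP^{n-1}$, hence
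\begin{equation}\label{eq:V}
\chi(V\cap\UU)=(-1)^{n-1}.
\end{equation}
The other two strata lead to the following numbers.

\begin{definition}\label{def:bg}
For $j\geq 1$ let $\mathcal W_j=\Delta_{j,d}\cup\{e_s-e_t:1\leq s<t\leq j\}\subset\Z^j$, and define
\[
\beta_j=\sum_{W\subset\mathcal W_j}(-1)^{|W|-j}\rk W,\qquad
\gamma_j=\sum_{\substack{W\subset\mathcal W_j\\ \rk W=j}}(-1)^{|W|-j}\,[\Z^j:\Z W].
\]
\end{definition}

Let $A_j\subset\C^j$ be the complement of the hyperplanes $\langle w,r\rangle=0$, and let $G_j\subset(\C^*)^j$ be the complement of the subgroups $r^w=1$, for $w\in\mathcal W_j$. By inclusion-exclusion we have
\[
\chi(A_j/\C^*)=(-1)^{j-1}\beta_j,\qquad \chi(G_j)=(-1)^j\gamma_j .
\]
We also need the following instance of Crapo's beta invariant \cite{Cr}.

\begin{lemma}\label{lem:beta}
Suppose the non-zero vectors $v_0,\ldots,v_n\in\C^2$ span exactly $m\geq2$ different lines. Then $\{\lambda\in(\C^*)^{n+1}:\sum\lambda_iv_i=0\}/\C^*$ has Euler characteristic $(-1)^n(m-2)$.
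\end{lemma}

\begin{proof}
The relations supported on $K\subset\{0,\ldots,n\}$ form a projective space of Euler characteristic $|K|-\rk K$, where $\rk K$ is the rank of the corresponding vectors. So the sought number is $\sum_K(-1)^{n+1-|K|}(|K|-\rk K)$. If $L_1,\ldots,L_m$ are the classes of proportional vectors, then
\[
\rk K=2-\#\{t:K\subset L_t\}+(m-2)\,\delta_{K,\emptyset}.
\]
Only the last term survives the alternating summation.
\end{proof}

\begin{proposition}\label{prop:strata}
For $d\geq3$ we have
\begin{align}
\chi(\Tan\cap\,\UU)&=\sum_{j=2}^n(-1)^{n-j}S(n,j)\,j\beta_j,\label{eq:Tan}\\
\chi(\Sec\cap\,\UU)&=-\sum_{j=2}^n(-1)^{n-j}S(n,j)\,\frac{(d-1)(j-1)+1}{2d}\,(\gamma_j-2j\gamma_{j-1}).\label{eq:Sec}
\end{align}
For $d=2$ the right hand side of \eqref{eq:Tan} equals $2\chi(\Tan\cap\,\UU)$.
\end{proposition}

\begin{proof}
For $a,b\in\C^n$ put $a_0=-\sum_{i=1}^na_i$ and $b_0=-\sum_{i=1}^nb_i$. If $\ell_a^{d-1}\ell_b$ or $\ell_a^d-\ell_b^d$ lies in $\UU$, then none of the vectors $(a_i,b_i)$, $0\leq i\leq n$, is zero. Put $r_i=b_i/a_i\in\PP^1$. Let $m$ be the number of different values among $r_0,\ldots,r_n$, and $j$ the number of different values among $r_1,\ldots,r_n$. The vectors $a,b$ are independent if and only if $m\geq2$.

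By Lemma \ref{lem:beta}, the pairs $(a,b)$ with given $r_0,\ldots,r_n$, taken up to a common scalar, form a set of Euler characteristic $(-1)^n(m-2)$. We have to integrate this function with respect to $\chi$. It vanishes if $j=1$. For $j\geq2$ there are $S(n,j)$ patterns of coincidences among $r_1,\ldots,r_n$. Fix one, and rename the different values $r_1,\ldots,r_j$. Adding up the entries of $\alpha\in\Delta_{n,d}$ over the blocks of the pattern gives every element of $\Delta_{j,d}$. Moreover,
\begin{equation}\label{eq:m}
m-2=(j-1)-\#\{1\leq i\leq j: r_i=r_0\}.
\end{equation}

Consider first the pairs $([a],[b])$ with $\ell_a^{d-1}\ell_b\in\Tan\cap\,\UU$. All $a_i,b_i$ are non-zero, and we scale $b$ so that $r_0=1$. The coefficient of $x^\alpha$ is $\frac1d\binom d\alpha a^\alpha\sum\alpha_ib_i/a_i$. Hence the remaining condition is $(r_1,\ldots,r_j)\in A_j$. Now $\chi(A_j)=0$, and each slice $r_i=1$ of $A_j$ is isomorphic to $A_j/\C^*$. So the integral of \eqref{eq:m} is $(-1)^jj\beta_j$, and the set of our pairs has the Euler characteristic displayed in \eqref{eq:Tan}. This set maps onto $\Tan\cap\,\UU$ bijectively if $d\geq3$, and two-to-one if $d=2$.

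Next let $d\geq3$, and consider the points $[a:b]\in\PP^{2n-1}$ with $\ell_a^d-\ell_b^d\in\Sec\cap\,\UU$. Any four non-proportional $d$th powers are linearly independent, so exactly $2d$ of these points lie over each point of $\Sec\cap\,\UU$. The conditions $a^\alpha\neq b^\alpha$ say that $0$ and $\infty$ do not both occur among $r_1,\ldots,r_j$, and that the values in $\C^*$ form a point of $G_j$ or $G_{j-1}$. The set of such tuples has Euler characteristic $(-1)^j(\gamma_j-2j\gamma_{j-1})$. The condition $p_+\neq0$ says that $r_0\in\PP^1$ is not a $d$th root of unity. None of $r_1,\ldots,r_j$ is such a root either. Hence the integral of \eqref{eq:m} over $r_0$ is
\[
(j-1)(2-d)-j=-\big((d-1)(j-1)+1\big),
\]
and \eqref{eq:Sec} follows.
\end{proof}

\subsection{The formula}

\begin{theorem}\label{thm:two}
For $d\geq3$ we have
\begin{multline*}
\ML(X^2_{n,d})=\sum_{j=2}^n(-1)^{n-j}S(n,j)\left(\frac{(d-1)(j-1)+1}{2d}(\gamma_j-2j\gamma_{j-1})-j\beta_j\right)\\
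+\frac{3+(-1)^n}{2}-\frac{(d-1)^n-(-1)^n}{d}.
\end{multline*}
For $d=2$ we have
\[
\ML(X^2_{n,2})=\frac12\sum_{j=2}^n(-1)^{n-j}S(n,j)\,j\beta_j-\frac{1+(-1)^n}{2}.
\]
\end{theorem}

\begin{proof}
Apply Theorem \ref{thm:FK} to $X\cap\UU$, and substitute \eqref{eq:V} and Propositions \ref{prop:Eu} and \ref{prop:strata}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:closed}]
We have $\gamma_1=d$ and $\beta_2=d$. Project $G_2$ to $\C^*\setminus\{1\}$ by $\rho=r_2/r_1$. The fiber over $\rho$ is given by $r_1^d\neq\rho^{-i}$ for $0\leq i\leq d$. Its Euler characteristic is $-dm$ if $\rho$ has finite order $m\leq d$, and $-d(d+1)$ otherwise. Therefore
\[
\gamma_2=d(d+1)+d\sum_{m=2}^d\varphi(m)(d+1-m)=d+d\sum_{m=1}^d\varphi(m)(d+1-m).
\]
For $n=2$ Theorem \ref{thm:two} gives $\gamma_2/2-5d+4$, which is the first formula.

For $d=2$ the set $A_j$ is the complement of the reflection arrangement of type $B_j$. Its exponents are $1,3,\ldots,2j-1$, so $\beta_j=2^{j-1}(j-1)!$. The exponential generating function of the numbers $F_n$, with $F_0=1$, is $1/(2-e^t)$. Hence the identity
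\[
\sum_{j\geq0}2^j(1-e^{-t})^j=\frac{2}{2-e^t}-1
\]
shows that $\sum_{j=1}^n(-1)^{n-j}S(n,j)\,j!\,2^{j-1}=F_n$. The sum over $j\geq2$ is thus $F_n+(-1)^n$, and the second formula follows.
\end{proof}

\begin{example}
For $d=3,\ldots,10$ the first formula of Theorem \ref{thm:closed} gives
\[
1,\ 12,\ 39,\ 82,\ 158,\ 268,\ 427,\ 634.
\]
Since $\sum_{m\leq x}\varphi(m)\sim3x^2/\pi^2$, we have $\ML(X^2_{2,d})\sim d^4/(2\pi^2)$. In particular this sequence is not eventually a quasi-polynomial.

For $n=2,\ldots,7$ the second formula gives $1,\ 6,\ 37,\ 270,\ 2341,\ 23646$. By \cite{DR} the varieties $X^k_{n,2}$ and $X^{n-k+1}_{n,2}$ have the same ML degree. So $(F_n-1)/2$ is also the ML degree of the hypersurface of singular symmetric $n\times n$ matrices.
\end{example}

\begin{example}
For $d=3$ the numbers of Definition \ref{def:bg} are $\beta_2=3$, $\beta_3=24$, $\gamma_1=3$, $\gamma_2=24$, $\gamma_3=378$. Hence symmetric $3\times3\times3$ tensors of border rank at most two have ML degree $121$.
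\end{example}

\section{Order of growth for any number of components}\label{sec:growth}

Fix $k$ and $n$, let $q=\min(k,n)$, and let $d$ be large. All constants in this section depend only on $k$ and $n$. Put
\[
\nu(d)=\crit\big(\phi^{-1}(\UU),\ (p_\alpha/p_+)_{\alpha\in\Delta}\big).
\]
By Lemma \ref{lem:param} and properties (i), (iv) we have $\nu(d)=k!\,d^{k-1}\ML(X^k_{n,d})$. So Theorem \ref{thm:growth} says that $\nu(d)$ has order $d^{\,nN+q-1}$.

\subsection{The upper bound}
We use the Chern class method of \cite{CHKS}, after making the $y_j$ independent variables.

\begin{proposition}\label{prop:upper}
We have $\nu(d)=O(d^{\,nN+q-1})$.
\end{proposition}

\begin{proof}
Take a general $u$. By (i) the zeros of $\omega_u$ are non-degenerate and lie in the open set where all $y_j\neq0$. Embed this set in $\mathcal P=\PP^N\times\PP^{n-1}\times\PP^{k-1}$, with coordinates $[r_*:r]$, $[b]$, $[\eta]$, by setting $r_*=1$ and $\eta_j=y_j$. The image is locally cut out, transversally, by the $k-1$ equations
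\[
r_*\,\eta_j\sum_ib_i=\eta_0\sum_ir_{ji}b_i
\]
of multidegree $(1,1,1)$. On the image we have
\[
\frac{p_\alpha}{p_+}=\binom d\alpha\, f_\alpha(r)\,\frac{b^\alpha}{(\sum b_i)^d}\,\frac{\eta_0^d}{\sum\eta_j^d}.
\]
Therefore $\omega_u=\sum_tv_t\dlog g_t$ with $\sum_t v_t\deg g_t=0$. Here the $g_t$ are $|\Delta|$ forms of multidegree $(d,0,0)$, one form of multidegree $(0,0,d)$, the form $\sum b_i$, and the homogeneous coordinates of the three factors.

Replace the equations and the forms $g_t$ by nearby general ones of the same multidegrees. The non-degenerate zeros persist. The new equations define a smooth irreducible complete intersection, on which the new $g_t$ cut a normal crossing divisor. The complement $Z$ of this divisor is embedded as a closed subvariety of a torus by the Laurent monomials of multidegree zero in the $g_t$. By (ii) and Theorem \ref{thm:FK} we get $\nu(d)\leq|\chi(Z)|$.

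Let $h_1,h_2,h_3$ be the hyperplane classes. The logarithmic Gauss--Bonnet formula gives
\[
\chi(Z)=\int_{\mathcal P}\frac{(h_1+h_2+h_3)^{k-1}\,Q(h_1,h_2,h_3)}{(1+dh_1)^{|\Delta|}\,(1+dh_3)},
\]
with a power series $Q$ that does not depend on $d$. As $|\Delta|=O(d^{n-1})$, the coefficient of $h_1^ih_3^l$ in the inverse of the denominator is $O(d^{\,ni+l})$. It contributes only if $i\leq N$, $l\leq k-1$ and $i+l\leq N+n-1$. These inequalities imply $ni+l\leq nN+k-1$ and $ni+l=(n-1)i+(i+l)\leq nN+n-1$.
\end{proof}

For the lower bound we will find about $d^{\,nN}$ points $r$ where $N$ of the hypersurfaces $f_\alpha=0$ meet, and about $d^{\,q-1}$ critical points near each fiber $\{r\}\times T$. We begin with the fibers.

\subsection{Critical points on a fiber}
For fixed $r$, let $\nu_r$ be the number of zeros of $\sum w_i\dlog b_i-\dlog p_+$ on $T\setminus\{p_+=0\}$, for general $w\in\C^n$ with $\sum w_i=d$. Call a matrix {\em normalized} if its $0$th row and its last column consist of 1's.

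\begin{lemma}\label{lem:fiber}
There is a normalized $k\times n$ matrix $\rho$ with distinct rows, whose entries have modulus 1 and argument in $(-\frac1{10k},\frac1{10k})$, with the following property. There are a neighborhood $O$ of $\rho$ in $(\C^*)^N$ and $c_1>0$ such that $\nu_r\geq c_1d^{\,q-1}$ for all $r\in O$ and all large $d$.
\end{lemma}

\begin{proof}
First we choose the rows $\rho_0,\ldots,\rho_{q-1}$. For any $q\times n$ matrix $\rho$ put $y_j=\sum_i\rho_{ji}b_i$. For $b\in T$ and $\sigma=(\sigma_0,\ldots,\sigma_{q-1})$ with $\sum\sigma_j=1$ define
\[
\Psi_\rho(b,\sigma)=\left(\Big(\frac{y_j}{y_0}\Big)_{0<j<q},\ \Big(\sum_{j<q}\sigma_j\frac{\rho_{ji}b_i}{y_j}\Big)_{1\leq i\leq n}\right).
\]
The last $n$ entries add up to 1, so $\Psi_\rho$ is a rational map between spaces of dimension $n+q-2$. If $y_j=b_j$ for $0<j<q$ and $y_0=b_q+\dots+b_n$, then $\Psi_\rho$ is birational. Hence its Jacobian is not identically zero for general $\rho$. Rescaling rows and columns only changes coordinates, so the same holds for general normalized $\rho$. The normalized matrices with entries as in the statement are Zariski dense among all normalized ones. We fix one of rank $q$ for which the Jacobian is not identically zero.

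Work in the affine chart $y_0=1$. The set $|y_1|=\dots=|y_{q-1}|=1$ is, in suitable affine coordinates, $(S^1)^{q-1}\times\C^{n-q}$. Its non-empty open subsets are Zariski dense, and the non-constant affine function $b_1$ is not real-valued on it. So it contains a point $b^*\in T$ with $b_1^*\notin\R$ such that $\Psi_\rho$ is locally invertible at $(b^*,\sigma^*)$, for some $\sigma^*$ with non-zero entries. Write $\Psi_\rho(b^*,\sigma^*)=(\theta^*,w^*)$. Then $\theta^*\in(S^1)^{q-1}$.

For $q\leq j<k$ put $\rho_j=(\ee(\tau_j),1,\ldots,1)$, with small distinct real $\tau_j$. Since $b_1^*\notin\R$, we can choose their sign so that
\[
0<|y_j(b^*)|=|1+(\ee(\tau_j)-1)b_1^*|<1 .
\]
This completes the choice of $\rho$, and its rows are distinct.

Now let $r$ be close to $\rho$, and define the $y_j$ by means of $r$. Put $\sigma_j=\sigma_0(y_j/y_0)^d$ for $j\geq q$. Fixing branches of $\log(\sigma_j/\sigma_0)$, $0<j<q$, near $\sigma^*$, define
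\[
\Psi_{r,d}(b,\sigma)=\left(\Big(\frac{y_j}{y_0}\Big(\frac{\sigma_j}{\sigma_0}\Big)^{-1/d}\Big)_{0<j<q},\ \Big(\frac{\sum_{j<k}\sigma_jr_{ji}b_i/y_j}{\sum_{j<k}\sigma_j}\Big)_{1\leq i\leq n}\right).
\]
As $r\to\rho$ and $d\to\infty$, these holomorphic maps converge to $\Psi_\rho$, uniformly on a fixed neighborhood of $(b^*,\sigma^*)$. So for $r$ in a neighborhood $O$ of $\rho$ and for large $d$, their images contain a fixed neighborhood $O'\times O''$ of $(\theta^*,w^*)$.

The set $O'$ contains at least $c_1d^{\,q-1}$ tuples $\theta$ of $d$th roots of unity. Suppose $\Psi_{r,d}(b,\sigma)=(\theta,w/d)$ for such a $\theta$. Then $\sigma_j/\sigma_0=(y_j/y_0)^d$ for all $j<k$. It follows that $p_+\neq0$ and $b_i\,\partial p_+/\partial b_i=w_ip_+$ for all $i$, that is, $b$ is one of the zeros to be counted. The point $b$ determines $\sigma$, and hence $\theta$. So we have found $c_1d^{\,q-1}$ different zeros for every $w$ in the open set $d\cdot O''$.
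\end{proof}

We shrink $O$ so that no two rows of any $r\in O$ are proportional.

\subsection{Intersection points of the hypersurfaces $f_\alpha=0$}
For $r\in(\C^*)^N$ let $Z(r)=\{\alpha\in\Delta:f_\alpha(r)=0\}$. This set can be large, for instance if the entries of $r$ are roots of unity. We control it with the following theorem.

\begin{theorem}[\cite{ESS}]\label{thm:ESS}
Let $\Gamma\subset(\C^*)^s$ be a subgroup of finite rank $t$. The number of solutions $x\in\Gamma$ of $x_1+\dots+x_s=1$, for which no non-empty subsum of the left hand side vanishes, is bounded in terms of $s$ and $t$.
\end{theorem}

For $0<\delta<1$ let $R_\delta(r)$ be the set of pairs $(j,v)$, with $1\leq j<k$ and $v\in\Z^n$, such that
\[
\textstyle\sum_i v_i=0,\qquad 0<\|v'\|_\infty\leq\delta d,\qquad r_j^v=1.
\]

\begin{lemma}\label{lem:zeros}
There is a constant $C_1$ such that $|Z(r)|\leq C_1\delta^{1-n}(1+|R_\delta(r)|)$ for all $r$, $d$ and $\delta$.
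\end{lemma}

\begin{proof}
For $\alpha\in Z(r)$ split $1+\sum_j r_j^\alpha=0$ into minimal vanishing subsums, and take the one containing the term 1, say $1+\sum_{j\in K}r_j^\alpha=0$. Then $(-r_j^\alpha)_{j\in K}$ is a solution as in Theorem \ref{thm:ESS}, in a group of rank at most $n$ that depends only on $r$ and $K$. So $Z(r)$ is a union of boundedly many classes, on each of which $r_j^\alpha$ is constant for some $j\geq1$.

Cover $[0,d]^{n-1}$ by at most $(2/\delta)^{n-1}$ cubes of side $\delta d$. If $\alpha\neq\tilde\alpha$ are in the same class, and $\alpha',\tilde\alpha'$ are in the same cube, then $(j,\alpha-\tilde\alpha)\in R_\delta(r)$. Hence each class has at most $1+|R_\delta(r)|$ elements in each cube.
\end{proof}

\begin{proposition}\label{prop:vertices}
There are constants $c_2,C_2>0$ such that for large $d$ there are at least $c_2d^{\,nN}$ pairs $(r,B)$, where $B$ is an $N$-element subset of $Z(r)$, with the following properties.
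\begin{enumerate}[(a)]
\item The point $r$ is obtained from a point of $O$ by multiplying rows by $d$th roots of unity, and $Z(r)\cap J=\emptyset$.
\item The functions $f_\alpha$, $\alpha\in B$, are local coordinates at $r$.
\item We have $|Z(r)|\leq C_2$.
\end{enumerate}
\end{proposition}

\begin{proof}
We look for $r$ in the form
\begin{equation}\label{eq:r}
r_{ji}=\ee(m_{ji}/d)\exp(z_{ji}/d),\qquad 1\leq j<k,
\end{equation}
where $m_{ji}\in\Z/d$, $m_{jn}=0$, and $|z_{ji}|\leq1/2$. Then $f_\alpha(r)=E_{x,t}(z)$, where
\[
E_{x,t}(z)=1+\sum_{j=1}^{k-1}\ee(t_j)\exp\langle z_j,x\rangle,\qquad x=\frac{\alpha}{d},\qquad t_j=\frac{\langle m_j,\alpha\rangle}{d}.
\]
The vector $x$ lies in the standard simplex, and we regard $(x',t)$ as a point of $\mathbb T=(\R/\Z)^{n-1}\times(\R/\Z)^{k-1}$.

\smallskip
\noindent{\em Step 1: a model system.}
Fix linearly independent points $x^1,\ldots,x^n$ in the interior of the simplex. For the $N$ indices $s=(i,l)$, with $1\leq i\leq n$ and $1\leq l<k$, let $E_s=E_{x^i,t^l}$, where $t^l_j=jl/k$. We have $E_s(0)=0$. The Jacobian matrix of $(E_s)$ at $0$ is the Kronecker product of the Vandermonde matrix $(\ee(jl/k))_{1\leq j,l<k}$ and the matrix of the $x^i$, so it is invertible. We use the linear parts $\zeta_s$ of the $E_s$ as coordinates on the $z$-space.

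Choose a small polydisc $\DD=\{\|\zeta\|_\infty\leq\varrho\}$, contained in $\{|z_{ji}|\leq1/2\}$, and then small disjoint boxes $\Omega_s\subset\mathbb T$ around the points $((x^i)',t^l)$, lying over the interior of the simplex. We can do this so that for $(x',t)\in\Omega_s$ we have
\begin{equation}\label{eq:close}
|E_{x,t}(0)|\leq\frac\varrho2,\qquad E_{x,t}-\zeta_s\ \text{ is $\frac1{2N}$-Lipschitz on $\DD$ for }\|\zeta\|_\infty.
\end{equation}
Given $m$, let $I_s\subset\Delta$ be the set of those $\alpha$ for which $(x',t)\in\Omega_s$. These sets are disjoint. By \eqref{eq:close} and the contraction principle, for every tuple $(\alpha_s)\in\prod_sI_s$ the functions $f_{\alpha_s}$ have a unique common zero in $\DD$, and they are local coordinates there. We call the corresponding point \eqref{eq:r} the {\em vertex} of the tuple.

\smallskip
\noindent{\em Step 2: the choice of $m$.}
Fix $0<\delta<1/(2n)$, to be specified in Step 3. Let $R^m$ be the set of pairs $(j,v)$ with $\sum v_i=0$ and $0<\|v'\|_\infty\leq\delta d$, such that $\langle m_j,v\rangle/d$ is within $n\delta$ of an integer. We claim that there are constants $c_3,C_3>0$, independent of $\delta$, such that
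\begin{equation}\label{eq:equi}
|I_s|\geq c_3d^{n-1}\ \text{ for all } s,\qquad |R^m|\leq C_3\delta^nd^{n-1}
\end{equation}
hold for all $m$ except for a proportion that tends to 0 as $d\to\infty$.

Indeed, as $\alpha'$ runs over $(\Z/d)^{n-1}$, the points $(x',t)$ form a subgroup of $\mathbb T$ of order $d^{n-1}$. Both conditions count the points of this subgroup in finitely many fixed boxes; for $R^m$ there are $k-1$ boxes, of volume $2n\delta(2\delta)^{n-1}$. A non-zero character $(g,g')\in\Z^{n-1}\times\Z^{k-1}$ is trivial on the subgroup only if $g+\sum_jg'_jm_j'\equiv0$ modulo $d$. For a fixed character the proportion of such $m$ tends to 0. The claim follows by approximating the indicator functions of the boxes from above and below by trigonometric polynomials.

We keep those $m$ that satisfy \eqref{eq:equi}, and for which $(\ee(m_{ji}/d))$ lies in a fixed small neighborhood of $\rho$. Their number is at least a positive constant times $d^{(n-1)(k-1)}$. For these $m$ and large $d$, all points \eqref{eq:r} lie in $O$. Moreover, for $\alpha\in J$ the argument of $r_j^\alpha$ is at most $\frac{2k-1}{10k}+\frac12<\frac\pi2$ in absolute value, so $f_\alpha(r)\neq0$.

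\smallskip
\noindent{\em Step 3: short relations are rare.}
Fix such an $m$. Call a tuple {\em bad} if its vertex $r$ has $R_\delta(r)\neq\emptyset$. We show that at most half of the tuples are bad.

If $r$ is as in \eqref{eq:r} and $(j,v)\in R_\delta(r)$, then
\[
\langle z_j,v\rangle+2\pi\sqrt{-1}\,\langle m_j,v\rangle\in2\pi\sqrt{-1}\,d\,\Z,\qquad|\langle z_j,v\rangle|\leq n\delta d<d/2.
\]
Hence $(j,v)\in R^m$, and the value of $\langle z_j,v\rangle$ is determined by $m$ and $(j,v)$. Write the non-zero linear form $\langle z_j,v\rangle$ as $\sum_s\kappa_s\zeta_s$. Choose an $s$ with $|\kappa_s|$ maximal, and call it the {\em type} of $(j,v)$. To every bad tuple assign a type $s$, in such a way that at least $|R_\delta(r)|/N$ elements of $R_\delta(r)$ have type $s$.

Fix $s$ and the entries $\alpha_{s'}$ for all $s'\neq s$. Let $\Lambda\subset\DD$ be the common zero set of these $f_{\alpha_{s'}}$. Let $D\neq0$ be the difference of two points of $\Lambda$, in the coordinates $\zeta$. By \eqref{eq:close} we have $|D_{s'}|\leq\|D\|_\infty/(2N)$ for $s'\neq s$, and so $\|D\|_\infty=|D_s|$. Consequently a linear form of type $s$ does not vanish on $D$. This shows that an element of $R^m$ of type $s$ belongs to $R_\delta(r)$ for at most one point $r$ of $\Lambda$.

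Therefore the sum of $|R_\delta(r)|$, over the different vertices of bad tuples of type $s$ with our fixed entries, is at most $N|R^m|$. Each of these vertices arises from at most $|Z(r)|\leq2C_1\delta^{1-n}|R_\delta(r)|$ choices of $\alpha_s$, by Lemma \ref{lem:zeros}. By \eqref{eq:equi}, the number of $\alpha_s\in I_s$ that give a bad tuple of type $s$ is at most
\[
2C_1\delta^{1-n}N|R^m|\ \leq\ \frac{2NC_1C_3}{c_3}\,\delta\,|I_s|.
\]
We choose $\delta$ so small that this is at most $|I_s|/(2N)$. Summing over the fixed entries and over $s$, we see that at most half of the tuples are bad.

\smallskip
\noindent{\em Step 4: counting.}
If a tuple is not bad, then its vertex $r$ and the set $B$ of its entries satisfy (a), (b) and (c), with $C_2=C_1\delta^{1-n}$. The pair $(r,B)$ determines $m$ and the tuple. Multiplying $r_1,\ldots,r_{k-1}$ by $d$th roots of unity preserves every $f_\alpha$. Since $m_{jn}=0$, doing so multiplies the number of different pairs by $d^{k-1}$. The total is at least a positive constant times
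\[
d^{(n-1)(k-1)}\cdot d^{(n-1)N}\cdot d^{k-1}=d^{\,nN}.\qedhere
\]
\end{proof}

\subsection{The lower bound}
It remains to move the critical points on the fibers into $\phi^{-1}(\UU)$. We do this by letting part of the data tend to zero, as in the soft limits of \cite{ABFKST}.

\begin{proposition}\label{prop:lower}
There is a constant $c>0$ such that $\nu(d)\geq c\,d^{\,nN+q-1}$ for large $d$.
\end{proposition}

\begin{proof}
Choose a subset $I\subset\Delta$ uniformly at random. For each pair $(r,B)$ of Proposition \ref{prop:vertices}, the probability that $Z(r)\cap I=B$ is at least $2^{-C_2}$. So we can fix $I$ such that this equality holds for at least $2^{-C_2}c_2d^{\,nN}$ pairs. In these pairs $r$ determines $B$. Let $\mathcal V$ be the set of the points $r$ that occur in them.

For $u\in\C^J$ put $\omega_u=\sum_{\alpha\in J}u_\alpha\dlog(p_\alpha/p_+)$. Let $r\in\mathcal V$, and let $T_r\subset\Theta$ be the part of $\{r\}\times T$ where $p_+\neq0$. By (a) the form $\omega_u$ is regular near $T_r$. By \eqref{eq:coord} its restriction to $T_r$ is
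\[
\sum_i\Big(\sum_\alpha u_\alpha\alpha_i\Big)\dlog b_i-\Big(\sum_\alpha u_\alpha\Big)\dlog p_+ .
\]
The set $J$ spans $\C^n$, and $p_+$ does not change if rows of $r$ are multiplied by $d$th roots of unity. Hence, by Lemma \ref{lem:fiber} and (i), for general $u$ this restriction has at least $c_1d^{\,q-1}$ zeros, all non-degenerate.

Near $T_r$ use the coordinates $f_\alpha$, $\alpha\in B$, and local coordinates $t_1,\ldots,t_{n-1}$ on $T$. Write
\[
\omega_u=\sum_{\alpha\in B}\lambda_\alpha\,{\rm d}f_\alpha+\sum_{i=1}^{n-1}\mu_i\,{\rm d}t_i.
\]
For general $u$ no $\lambda_\alpha$ vanishes at any of the zeros just found. Indeed, by Lemma \ref{lem:param} the equations $\lambda_\alpha=\mu_1=\dots=\mu_{n-1}=0$ at a given point are $n$ independent linear conditions on $u$, while $\dim T_r=n-1$. We fix a $u$ that is general in both senses for all $r\in\mathcal V$.

Now consider $\omega_u+\varepsilon\sum_{\alpha\in I}\dlog(p_\alpha/p_+)$. Since $Z(r)\cap I=B$, near $T_r$ the added term is $\varepsilon\sum_{\alpha\in B}{\rm d}f_\alpha/f_\alpha$ plus $\varepsilon$ times a regular form. So the zeros of the new form are given by
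\[
f_\alpha(\lambda_\alpha+\varepsilon\tilde\lambda_\alpha)+\varepsilon=0\quad(\alpha\in B),\qquad\mu_i+\varepsilon\tilde\mu_i=0\quad(1\leq i<n),
\]
with regular functions $\tilde\lambda_\alpha,\tilde\mu_i$. For $\varepsilon=0$ each of our zeros on $T_r$ solves this system. The Jacobian matrix there is block triangular, with invertible diagonal blocks ${\rm diag}(\lambda_\alpha)$ and $(\partial\mu_i/\partial t_l)$. Hence for small $\varepsilon\neq0$ there is a non-degenerate solution nearby, and the equations force $f_\alpha\neq0$ at it for all $\alpha\in B$.

We have found at least $c_1d^{\,q-1}|\mathcal V|$ non-degenerate zeros of a linear combination of the forms $\dlog(p_\alpha/p_+)$, $\alpha\in I\cup J$. They lie in the open subset of $\Theta$ where $p_+$ and these $p_\alpha$ are non-zero, and there these forms span the cotangent spaces by Lemma \ref{lem:param}. Properties (ii) and (iii) now give $\nu(d)\geq2^{-C_2}c_1c_2\,d^{\,nN+q-1}$.
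\end{proof}

Theorem \ref{thm:growth} follows from Propositions \ref{prop:upper} and \ref{prop:lower}, because
\[
(nN+q-1)-(k-1)=n^2(k-1)+\min(k,n)-k.
\]

\section{Future directions}\label{sec:future}

\subsection{The leading coefficient}
For $k\geq3$ we have determined the order of $\ML(X^k_{n,d})$, but not its value. In general we do not know whether its ratio to the power of $d$ in Theorem \ref{thm:growth} converges. For $k=n=2$ the limit is $1/(2\pi^2)$, and the factor $\pi^{-2}$ comes from roots of unity, at which several coordinates vanish together. For $n=2$ and $k\geq3$ one would need to know how often a linear recurrence sequence of order $k$ with $2k-2$ prescribed zeros in $[0,d]$ has a further zero there.

\subsection{Symmetric matrices of higher rank}
Our formula for $d=2$ rests on the factorization of a quadric of rank two. Together with duality it covers the ranks $2$ and $n-1$. A formula for $\ML(X^k_{n,2})$ in the range $3\leq k\leq n-2$ remains to be found.

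\end{document}
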